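\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{problem}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{\textbf{Restricted intersection problems with an integer exponent
and no leading constant}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Let $m(n,k,L)$ be the largest number of $k$-subsets of an $n$-set whose
pairwise intersections have sizes in $L$. We prove that
\[
 m(n,7,\{0,1,3\})/n^3
\]
does not converge. More generally, take $k$ and $L$ from a projective
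geometry of order $q$ and rank $r\geq3$. Then the Deza--Erd\H{o}s--Frankl
bound is asymptotically attained if and only if $(q-1)n$ is asymptotic to a
power of $q$. The upper and lower limits of $m(n,k,L)/n^r$ differ by a factor
$q^{r-O_q(\sqrt r)}$. Thus Frankl's conjecture that
$m(n,k,L)=\Theta(n^\alpha)$ cannot be strengthened to an asymptotic formula
$(c+o(1))n^\alpha$.
\end{abstract}

\section{Introduction}

Logarithms are binary, and $q$ always denotes a prime power. For $k\geq1$
and $L\subseteq\{0,\ldots,k-1\}$, an \emph{$(n,k,L)$-system} is a family of
$k$-subsets of an $n$-set in which any two distinct members have intersection
size in $L$. Let $m(n,k,L)$ be the maximum size of such a family. Deza,
Erd\H{o}s and Frankl \cite{DEF78} proved that, for large $n$,
\[
 m(n,k,L)\leq\prod_{l\in L}\frac{n-l}{k-l}.
 \tag{1.1}
\]
Frankl conjectured that for every $k$ and $L$ there is an exponent $\alpha$
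with
\[
 m(n,k,L)=\Theta(n^\alpha),
 \tag{1.2}
\]
and he showed that every rational $\alpha\geq1$ occurs
\cite{Frankl86}. See \cite{FT16,Kup25} for surveys and
\cite{FOT96,KT26,Tok26} for further work on the exponent.

When $L=\{0,\ldots,t-1\}$, much more than (1.2) is true: by R\"odl's theorem
\cite{Rodl85}, the two sides of (1.1) are asymptotically equal as
$n\to\infty$. This suggests the following asymptotic form of Frankl's
conjecture. The formulation is ours.

\begin{problem}\label{prob}
Given $k$ and $L$, must there be constants $c>0$ and $\alpha$ such that
$m(n,k,L)=(c+o(1))n^\alpha$?
\end{problem}

The analogous question for Tur\'an numbers of bipartite graphs was recently
answered negatively \cite{Bip26}. We show that Problem~\ref{prob} also has a
negative answer, already for the classical cases of equality in (1.1). We do
not settle the conjecture (1.2), which holds in all our examples.

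Put $[j]=(q^j-1)/(q-1)$, and for $r\geq3$ write
\[
 m_{q,r}(n)=m\bigl(n,[r],\{[0],[1],\ldots,[r-1]\}\bigr),
 \qquad
 b_{q,r}=\prod_{j=0}^{r-1}([r]-[j]).
\]
The right-hand side of (1.1) is then asymptotic to $n^r/b_{q,r}$. For
$n=[d]$ it is attained by the $\gauss dr$ subspaces of rank $r$ in
$\PG(d-1,q)$. We measure the distance of $n$ from these orders by
\[
 \Delta_q(n)=\min_{e\geq0}\frac{|(q-1)n-q^e|}{(q-1)n}.
\]
This function has lower limit $0$ and upper limit $(q-1)/(q+1)$.

\begin{thm}\label{thm:main}
For every $q$ there is $c_q>0$ such that, for each fixed $r\geq3$,
\[
 1-[r]\Delta_q(n)-O(1/n)
 \leq\frac{b_{q,r}\,m_{q,r}(n)}{n^r}
 \leq1-c_q\Delta_q(n)+O(1/n).
 \tag{1.3}
\]
In particular, $m_{q,r}(n)=\Theta(n^r)$, but $m_{q,r}(n)/n^r$ does not
converge. The bound \textup{(1.1)} is asymptotically attained along a
sequence of orders precisely when $\Delta_q(n)\to0$ along it.
\end{thm}

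The smallest case is $m_{2,3}(n)=m(n,7,\{0,1,3\})$, where $b_{2,3}=168$.
Our second theorem shows that the oscillation is large when $r$ is large.
Unless $n$ is just below some $[d]$, the largest projective geometry that
fits on $n$ points is optimal up to a factor independent of $r$.

\begin{thm}\label{thm:large}
For every $q$ there is $C_q$ with the following property. Let $r\geq3$,
$0<\delta<1$ and $n\geq n_0(q,r)$, and suppose that
$q^d\leq(q-1)n\leq(1-\delta)q^{d+1}$. Then
\[
 \gauss dr\leq m_{q,r}(n)\leq2^{C_q/\delta}\gauss dr.
 \tag{1.4}
\]
Consequently
\[
 q^{r-O_q(\sqrt r)}
 \leq\frac{\limsup_n m_{q,r}(n)/n^r}{\liminf_n m_{q,r}(n)/n^r}
 \leq q^r.
 \tag{1.5}
\]
\end{thm}

The proofs have three ingredients. First, all but $O(n^{r-1})$ members of a
system are projective subspaces of one partial linear space. Second, a
partial linear space in which almost every triple spans a projective plane
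has almost $[e]$ points for some $e$. Third, suppose that a system of high
rank is much larger than $\gauss dr$. After conditioning on part of a random
basis, we find a set of points in which almost every triple spans a plane,
although its size is forbidden by the second step.

These three steps are developed in Section~\ref{sec:aux}, and
Section~\ref{sec:proof} deduces the two theorems.

\paragraph{Statement of AI use.}
This paper, including its proofs, was written by an AI system.

\section{Auxiliary results}\label{sec:aux}

\subsection{Classical inputs}

A \emph{sunflower} with \emph{core} $K$ is a family of sets in which any two
distinct members intersect exactly in $K$. F\"uredi \cite{Fur83} proved that
every $k$-uniform family $\mathcal G$ has a subfamily $\mathcal G^*$ of size
$\Omega_k(|\mathcal G|)$ such that the intersection of any two distinct
members of $\mathcal G^*$ is the core of a sunflower of $k+1$ members of
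$\mathcal G^*$. Applying the Ray-Chaudhuri--Wilson bound
$m(n,k,L)\leq\binom n{|L|}$ \cite{RW75} to $\mathcal G^*$ gives the
following.

\begin{thm}[F\"uredi; Ray-Chaudhuri and Wilson]\label{thm:delta}
Let $\mathcal G$ be a $k$-uniform family on $n$ points. If the cores of its
sunflowers with $k+1$ members have at most $s$ different sizes, then
$|\mathcal G|=O_k(n^s)$.
\end{thm}

We also use the linearity test of \cite{BLR93}.

\begin{thm}[Blum, Luby and Rubinfeld]\label{thm:blr}
Let $G$ be a finite abelian group and $f:G\to G$ a map. If
$f(x+y)=f(x)+f(y)$ for all but a proportion $\rho<1/6$ of the pairs $(x,y)$,
then $f$ agrees with an endomorphism of $G$ outside a set of density at most
$2\rho$.
\end{thm}

Finally, we need two standard facts about projective spaces \cite{BR98}. By
the Veblen--Young theorem, a finite projective space of order $q$ and rank
$j\geq4$ is isomorphic to $\PG(j-1,q)$. By the fundamental theorem of
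projective geometry, a collineation $\PP(V)\to\PP(V')$ with $\dim V\geq3$ is
induced by a semilinear bijection $V\to V'$.

\subsection{From set systems to partial geometries}

A \emph{geometry} is a finite set $P$ with a family of $(q+1)$-subsets,
called \emph{lines}, any two of which share at most one point. A subset is
\emph{closed} if any two of its points lie on a line contained in it. A
\emph{plane} is a closed set of $[3]$ points; it is a projective plane of
order $q$. A \emph{$j$-flat} is a closed set $S$ of $[j]$ points in which any
three noncollinear points lie in a plane contained in $S$. Such a set
satisfies Veblen's axiom, so it is a projective space of rank $j$.

A \emph{$j$-frame} is an ordered basis of a $j$-flat. A frame determines its
flat, and each $j$-flat has $b_{q,j}$ frames. Let $t_j(P)$ be the number of
$j$-frames of $P$.

\begin{pro}\label{prop:reduction}
For $r\geq3$, with the maximum taken over geometries on $n$ points,
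\[
 \max_Pt_r(P)\leq b_{q,r}\,m_{q,r}(n)
 \leq\max_Pt_r(P)+O_{q,r}(n^{r-1}).
 \tag{2.1}
\]
\end{pro}

\begin{proof}
Put $k=[r]$ and $L=\{[0],\ldots,[r-1]\}$. Two distinct $r$-flats meet in a
closed set, which is a proper subspace of each. Hence the $r$-flats form an
$(n,k,L)$-system, and the first inequality follows.

Conversely, let $\mathcal F$ be an $(n,k,L)$-system. Call $K$ a
\emph{kernel} if it is the core of a sunflower of $k+1$ members of
$\mathcal F$; then $|K|\in L$. For any set $Z$ of at most $k$ points, some
member $F$ of this sunflower has $F\setminus K$ disjoint from $Z$. Thus
$F\neq Z$ and $F\cap Z=K\cap Z$. Taking $Z\in\mathcal F$ shows that a kernel
and a member have intersection size in $L$. Taking $Z$ to be a kernel then
shows the same for two kernels.

Declare the kernels of size $q+1$ to be lines. No element of $L$ lies
strictly between $1$ and $q+1$. Hence this defines a geometry, and a line
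with two points in a kernel is contained in that kernel.

Let $j\in\{2,3\}$ with $j\leq r-1$. For a $j$-set $S$, let $\mathcal G_S$
consist of the members $F\supseteq S$ for which there is no kernel $K$ with
$S\subseteq K\subseteq F$ and $|K|\leq[j]$. The core of a sunflower of $k+1$
members of $\mathcal G_S$ has one of the $r-1-j$ sizes
$[j+1],\ldots,[r-1]$. Theorem~\ref{thm:delta} gives
$|\mathcal G_S|=O(n^{r-1-j})$. Deleting all the families $\mathcal G_S$
therefore removes $O(n^{r-1})$ members.

Let $F$ be a remaining member. Any two of its points lie in a kernel of size
at most $q+1$ inside $F$, and this kernel must be a line. So $F$ is closed,
and for $r=3$ it is a plane. For $r\geq4$, any three noncollinear points of
$F$ lie in a kernel $K\subseteq F$ of size at most $[3]$. It is not a line,
so $|K|=[3]$. It is also closed, and hence is a plane. In either case $F$ is
an $r$-flat.
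\end{proof}

\subsection{Almost associative operations}

A group can be recovered from an operation that is almost always
associative. A result of this kind is due to Levi; see the introduction of
\cite{GL20}. We need an error term linear in $\varepsilon$, and include a
proof by self-correction in the spirit of \cite{BLR93}.

\begin{lem}\label{lem:group}
Let $Y$ be a finite nonempty set with a partial binary operation $+$ that is
cancellative on both sides. Suppose that for all but a proportion
$\varepsilon$ of the triples $(a,b,c)\in Y^3$, the identities
\[
 (a+b)+c=a+(b+c),\qquad a+b=b+a
 \tag{2.2}
\]
hold with all terms defined. If $\varepsilon$ is less than a suitable
absolute constant, then there are an abelian group $G$, a set
$A\subseteq Y$ and an injection $\iota:A\to G$ such that
\begin{enumerate}[(a)]
\item $|A|$ and $|G|$ are both $(1+O(\varepsilon))|Y|$;
\item for all but $O(\varepsilon)|Y|^2$ pairs $(a,b)$, the elements $a,b,a+b$
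lie in $A$ and $\iota(a+b)=\iota(a)+\iota(b)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\varepsilon\leq10^{-4}$. Extend each partial map
$b\mapsto a+b$ to a permutation $T_a$ of $Y$. Let $\dist$ be the normalized
Hamming distance, which is invariant under composition with permutations on
either side. For a permutation $\sigma$ of $Y$, put
\[
 \df(\sigma)=\mathbb E_{b\in Y}\dist(\sigma T_b,T_{\sigma(b)}).
\]
Then $\df(\sigma\tau)\leq\df(\sigma)+\df(\tau)$ and
$\df(\sigma^{-1})=\df(\sigma)$. Let $\beta(a)$ be the proportion of pairs
$(b,c)$ for which (2.2) fails, so that $\df(T_a)\leq\beta(a)$. The set
$A=\{a:\beta(a)\leq0.01\}$ omits at most $100\varepsilon|Y|\leq0.01|Y|$
elements.

Suppose that $\sigma$ and $\tau$ agree on a set $Z$ of density $z$. For
uniform $(b,c)$, the pair $(b,T_bc)$ is uniform in $Y^2$. If $b\in Z$ and
$T_bc\notin Z$, then one of the equations $\sigma T_bc=T_{\sigma(b)}c$ and
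$\tau T_bc=T_{\tau(b)}c$ fails. Therefore
\[
 z(1-z)\leq\df(\sigma)+\df(\tau).
 \tag{2.3}
\]
Write $\Gamma_\kappa=\{\sigma:\df(\sigma)\leq\kappa\}$. By (2.3), the
distance between two elements of $\Gamma_{0.04}$ is at most $0.1$ or at
least $0.9$. Being at distance at most $0.1$ is thus an equivalence relation
$\sim$ on $\Gamma_{0.04}$. Let $G$ be its set of classes.

Fix $\sigma\in\Gamma_{0.04}$. By Markov's inequality, at least $0.93|Y|$
elements $b$ satisfy $b,\sigma(b)\in A$ and
$\dist(\sigma T_b,T_{\sigma(b)})<0.9$. For each of them,
\[
 \sigma\sim T_{\sigma(b)}T_b^{-1}\in\Gamma_{0.02}.
 \tag{2.4}
\]
Multiply two classes by composing representatives from $\Gamma_{0.02}$.
Different choices give products at distance at most $0.2$, so this is well
defined. Both bracketings of a triple product have representatives within
$0.1$ of the composition of the three chosen permutations, so the product is
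associative. The identity permutation and inverse permutations make $G$ a
group.

For $a\in A$, let $\iota(a)$ be the class of $T_a$. The map $b\mapsto a+b$
is undefined on a set of density at most $\beta(a)$. By cancellation,
distinct $a,a'\in A$ satisfy $\dist(T_a,T_{a'})\geq0.98$. Hence $\iota$ is
injective. Since $\mathbb E_a\df(T_a)\leq\varepsilon$, all but
$O(\varepsilon)|Y|^2$ pairs satisfy $a,b,a+b\in A$ and
$\dist(T_aT_b,T_{a+b})<0.9$. For these pairs,
$\iota(a)\iota(b)=\iota(a+b)$.

The map $(a,b)\mapsto(a+b,b)$ is injective. It follows that only
$O(\varepsilon)|Y|^2$ pairs $(x,b)\in A^2$ have
$\iota(x)\iota(b)^{-1}\notin\iota(A)$. By (2.4), each element of
$G\setminus\iota(A)$ arises from at least $0.93|Y|$ such pairs. Thus
$|G|-|A|=O(\varepsilon)|Y|$.

Finally, a proportion $1-O(\varepsilon)$ of the pairs in $G^2$ commute. In a
nonabelian group, at least half of the elements are noncentral, and each of
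them commutes with at most half of the group. So $G$ is abelian when
$\varepsilon$ is small.
\end{proof}

\subsection{The order of an almost projective geometry}

In this subsection and the next, implicit constants depend only on $q$.

\begin{lem}\label{lem:cone}
If a geometry $P$ on $N$ points has $t_3(P)=(1-\varepsilon)N^3$, then
$t_5(P)\geq(1-O(\varepsilon))N^5$.
\end{lem}

\begin{proof}
It suffices to prove $t_{j+1}(P)\geq Nt_j(P)-O(\varepsilon)N^{j+1}$ for
$j=3,4$. Consider the choices of a $j$-frame, spanning a flat $S$, and a
point $o$. Discard a choice if
\begin{enumerate}[(i)]
\item $(o,x,y)$ is not a frame for some distinct $x,y\in S$; or
\item (i) does not occur, but there are noncollinear $x_1,x_2,x_3\in S$ and
points $p_i\neq o$ on the lines $ox_i$ such that $(p_1,p_2,p_3)$ is not a
frame.
\end{enumerate}
Two distinct points lie in at most $N^{j-2}$ flats of rank $j$, and three
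noncollinear points lie in at most $N^{j-3}$. Hence (i) discards
$O(\varepsilon)N^{j+1}$ choices. So does (ii): there are $\varepsilon N^3$
possibilities for $(p_1,p_2,p_3)$, then $N$ for $o$, at most $q^3$ for the
$x_i$, and $O(N^{j-3})$ for the frame.

For a remaining choice, $o\notin S$ and the lines $ox$ with $x\in S$ are
distinct. Their union $S'$ has $1+q[j]=[j+1]$ points. For distinct
$x,y\in S$, the plane spanned by $o,x,y$ is the union of the lines $oz$ with
$z$ on $xy$, so it lies in $S'$. Any two points of $S'$ lie in such a plane,
and therefore $S'$ is closed.

Three noncollinear points of $S'$ either lie in one of these planes or
project from $o$ to noncollinear points of $S$. In the second case they span
a plane because (ii) does not occur, and this plane lies in the closed set
$S'$. Thus $S'$ is a $(j+1)$-flat, and appending $o$ to the given frame
yields a $(j+1)$-frame.
\end{proof}

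\begin{pro}\label{prop:rigid}
Every geometry $P$ on $N\geq1$ points satisfies
\[
 \Delta_q(N)=O\bigl(1-t_3(P)/N^3\bigr).
 \tag{2.5}
\]
\end{pro}

\begin{proof}
Put $\varepsilon=1-t_3(P)/N^3$. Since $\Delta_q(N)\leq1$, we may assume that
$\varepsilon$ is small in terms of $q$. In this proof, ``almost all'' means
all but a proportion $O(\varepsilon)$. By Lemma~\ref{lem:cone}, there are
points $o,o'$ such that $(o,o',x,y,z)$ is a frame for almost all $(x,y,z)$.
Let $\ell$ be the line $oo'$.

\emph{Step 1: coordinates on $\ell$.}
Let $E=\F_q^2$, with basis $e_1,e_2$, and consider bijections
$\theta:\PP(E)\to\ell$ with $\theta(\langle e_1\rangle)=o$. For a flat
$S\supseteq\ell$ of rank at least $3$, a \emph{$\theta$-model} of $S$ is an
$\F_q$-space $V\supseteq E$ with a collineation $\PP(V)\to S$ extending
$\theta$. We use three properties of models.
\begin{enumerate}[(a)]
\item A $\theta$-model of $S$ restricts to a $\theta$-model of each subflat
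properly containing $\ell$.
\item A flat $S\supseteq\ell$ of rank at least $4$ has a $\theta$-model for
some $\theta$. If a plane $\Pi$ with $\ell\subseteq\Pi\subseteq S$ has a
$\theta$-model for a given $\theta$, then so does $S$.
\item Two $\theta$-models of $S$ are related by a linear isomorphism that
fixes $E$ pointwise and induces the identity on $S$.
\end{enumerate}
Property (a) is immediate. For (b), write $S\cong\PP(V)$ by the
Veblen--Young theorem, which gives the first assertion. By the fundamental
theorem, the given model of $\Pi$ maps semilinearly onto a subspace of $V$.
Twisting the scalar multiplication of $V$ by a field automorphism makes this
map linear, which gives the second assertion. For (c), the two models are
related by a semilinear bijection that fixes every point of $\PP(E)$.
Considering the vectors $e_2$ and $e_1+\lambda e_2$ shows that it is linear
and acts on $E$ as a scalar. We divide by this scalar.

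Choose $x_0$ such that $(o,o',x_0,y)$ is a frame for almost all $y$. By (a)
and (b), we can fix $\theta$ such that the plane spanned by $\ell$ and $x_0$
has a $\theta$-model. The same properties show that the plane spanned by
$\ell$ and $y$ has a $\theta$-model for almost all $y$. Hence
\[
 \text{for almost all $(x,y,z)$, the tuple $(o,o',x,y,z)$ is a frame of a
 flat with a $\theta$-model.}
 \tag{2.6}
\]

\emph{Step 2: vectors.}
Let $Y$ be the set of ordered pairs $(x,x')$ of distinct points outside
$\ell$ that lie on a common line with $o$. Then $|Y|\leq(q-1)N$. For
$a=(x,x')\in Y$, write $\bar a=x$. If $V$ is a $\theta$-model of $S$, then
\[
 v\longmapsto(\langle v\rangle,\langle v+e_1\rangle)
 \tag{2.7}
\]
is a bijection from $V\setminus E$ onto $Y\cap S^2$.

We use (2.7) to transfer the linear operations to $Y$. Define $\lambda a$,
for $\lambda\in\F_q^*$, whenever $(o,o',\bar a)$ is a frame of a flat with a
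$\theta$-model. Define $a+b$ whenever $(o,o',\bar a,\bar b)$ is a frame of a
flat with a $\theta$-model. By (a) and (c), these operations are independent
of the model, and can be computed in any larger flat with a $\theta$-model.
Addition is cancellative, since the flat spanned by $\ell,\bar a,\bar b$ is
also spanned by $\ell$, $\overline{a+b}$ and either one of $\bar a,\bar b$.

Each triple in (2.6) gives $(q-1)^3$ triples in $Y^3$ satisfying (2.2).
Therefore $|Y|=(1-O(\varepsilon))(q-1)N$, and Lemma~\ref{lem:group} applies
with $O(\varepsilon)$ in place of $\varepsilon$. Let $G$ and $\iota$ be as
in that lemma. We have
\[
 |G|=(1+O(\varepsilon))(q-1)N.
 \tag{2.8}
\]

\emph{Step 3: scalars.}
For $\lambda\in\F_q^*$, the map $a\mapsto\lambda a$ is injective and is
defined for almost all $a$. Moreover, $\lambda(a+b)=\lambda a+\lambda b$ for
almost all $(a,b)$. Transfer this map to $G$ by $\iota$ and extend it
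arbitrarily. Theorem~\ref{thm:blr} gives an endomorphism $\psi_\lambda$ of
$G$ with $\psi_\lambda(\iota(a))=\iota(\lambda a)$ for almost all $a$. Put
$\psi_0=0$.

For $\lambda,\mu\in\F_q^*$ and almost all $(a,b)$, we have
\[
 \lambda(\mu a)=(\lambda\mu)a,\qquad
 \lambda a+(\mu a+b)=(\lambda+\mu)a+b,
\]
where the last expression means $b$ if $\lambda+\mu=0$. Each pair being
added here is an injective function of $(a,b)$. So $\iota$ respects all
these additions for almost all $(a,b)$. It follows that the identities
\[
 \psi_1=\mathrm{id},\qquad
 \psi_\lambda\psi_\mu=\psi_{\lambda\mu},\qquad
 \psi_\lambda+\psi_\mu=\psi_{\lambda+\mu}
\]
hold on almost all of $G$. Endomorphisms that agree on more than half of a
group are equal. Hence $G$ is a vector space over $\F_q$, and $|G|$ is a
power of $q$. Now (2.8) gives (2.5).
\end{proof}

\subsection{An entropy bound}

Write $H$ for Shannon entropy and $h$ for the binary entropy function.

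\begin{lem}\label{lem:entropy}
Let $0<\delta<1$ and $M=q^d/(q-1)$, and let $P$ be a geometry on
$n\leq(1-\delta)qM$ points. Let $\nu$ be a probability distribution on its
$3$-frames that is constant on the frames of each plane. Let $\mu$ be the
common law of the three entries, and put $\eta=3H(\mu)-H(\nu)$. Then
\[
 H(\mu)\leq\log M+O(\eta/\delta+\eta^{3/4}).
 \tag{2.9}
\]
\end{lem}

\begin{proof}
Since $H(\mu)\leq\log M+\log q$, we may assume $\eta\leq c\delta$ for a
small constant $c=c(q)$. The number $\eta$ is the relative entropy of $\nu$
with respect to the product measure $\mu^3$. Relative entropy bounds the
squared Hellinger distance, so
\[
 \sum_{\omega\in P^3}
 \Bigl(\sqrt{\nu(\omega)}-\sqrt{\mu^3(\omega)}\Bigr)^2\leq\eta.
 \tag{2.10}
\]
By the triangle inequality in $\ell^2$, every event $\mathcal E\subseteq P^3$
satisfies
\[
 \bigl|\sqrt{\nu(\mathcal E)}-\sqrt{\mu^3(\mathcal E)}\bigr|\leq\sqrt\eta.
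 \tag{2.11}
\]

We first show that $\mu$ is roughly constant on a set carrying most of its
mass. For a frame $(a,b,c)$ and a third point $a'$ of the line $ab$, we have
$\nu(a,b,c)=\nu(a',b,c)$. Summing over all such frames and points, (2.10)
gives
\[
 \sum\Bigl(\sqrt{\mu^3(a,b,c)}-\sqrt{\mu^3(a',b,c)}\Bigr)^2
 \leq4(q-1)\eta.
\]
Let $\mathcal E$ be the set of frames for which some third point $a'$ has
$\mu(a')<\mu(a)/2$. Each such frame contributes at least $\mu^3(a,b,c)/16$
to the sum. Thus $\mu^3(\mathcal E)=O(\eta)$, and $\nu(\mathcal E)=O(\eta)$
by (2.11).

If $(a,b,c)$ has law $\nu$ and $a'$ is a uniform third point of $ab$, then
$(a,a')$ has the same law as $(a,b)$. So the event $\mu(b)<\mu(a)/2$ has
probability $O(\eta)$ under $\nu$. By (2.11), the same holds under $\mu^3$.
Let $s$ be a median of $\mu(a)$ when $a$ has law $\mu$, and put
\[
 U=\{a:s/2\leq\mu(a)\leq2s\}.
\]
Each of the events $\mu(a)\geq s$ and $\mu(a)\leq s$ has probability at
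least $1/2$. Independence under $\mu^3$ therefore gives
\[
 \rho:=\mu(P\setminus U)=O(\eta).
 \tag{2.12}
\]
In particular $\mu(U)\geq1/2$, and so $\mu(a)\geq1/(8|U|)$ for all $a\in U$.

A uniform point of the plane spanned by a $\nu$-random frame has law $\mu$.
Hence this plane lies in $U$ with probability at least $1-[3]\rho$. By
(2.11), a $\mu^3$-random triple is a frame of a plane inside $U$ with
probability $1-O(\eta)$. The lower bound for $\mu$ on $U$ shows that the
same is true of a uniform triple from $U^3$.

Apply Proposition~\ref{prop:rigid} to $U$, with the lines contained in it.
For some $e$,
\[
 \frac{q^e}{q-1}=(1+O(\eta))|U|.
\]
If $c$ is small enough, the right-hand side is at most
$(1+\delta/2)(1-\delta)qM<qM$. Thus $e\leq d$, and
$\log|U|\leq\log M+O(\eta)$. Together with (2.12), this yields
\[
 H(\mu)\leq h(\rho)+(1-\rho)\log|U|+\rho\log(qM)
 \leq\log M+O(\eta^{3/4}).\qedhere
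\]
\end{proof}

\section{Oscillation of the extremal function}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first three entries of an $r$-frame form a $3$-frame. By
Proposition~\ref{prop:rigid}, every geometry $P$ on $n$ points therefore
satisfies
\[
 t_r(P)\leq t_3(P)\,n^{r-3}\leq(1-c_q\Delta_q(n))\,n^r
\]
for some $c_q>0$. Proposition~\ref{prop:reduction} gives the upper bound in
(1.3).

For the lower bound, choose $e$ attaining $\Delta=\Delta_q(n)$, so that
$|[e]-n|\leq\Delta n+1$. The geometry $\PG(e-1,q)$ has
$[e]^r-O(n^{r-1})$ frames of rank $r$. If $[e]\leq n$, add isolated points;
the number of frames is at least $(1-r\Delta)n^r-O(n^{r-1})$. If $[e]>n$,
keep a uniformly random set of $n$ points and the lines inside it. Each
point is lost with probability at most $\Delta+1/n$, so each $r$-flat
survives with probability at least $1-[r](\Delta+1/n)$. In both cases
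Proposition~\ref{prop:reduction} gives the lower bound in (1.3).

Finally, choose $d$ with $q^d\leq(q-1)n<q^{d+1}$. Then $[d]\leq n$, and
\[
 m_{q,r}(n)\geq\gauss dr
 =\frac{1+o(1)}{b_{q,r}}\Bigl(\frac{q^d}{q-1}\Bigr)^r
 \geq\frac{1+o(1)}{b_{q,r}}\Bigl(\frac nq\Bigr)^r.
 \tag{3.1}
\]
Thus $m_{q,r}(n)=\Theta(n^r)$. The remaining assertions follow from (1.3),
because $\Delta_q(n)$ has lower limit zero and a positive upper limit.
\end{proof}

The next proof uses a standard device, familiar from entropy proofs of
de Finetti's theorem. Successive conditional entropies of an exchangeable
sequence decrease. Where they decrease slowly, the next few terms are almost
conditionally independent.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Put $M=q^d/(q-1)$. We claim that every geometry $P$ on $n$ points satisfies
\[
 t_r(P)\leq2^{O_q(1/\delta)}M^r.
 \tag{3.2}
\]
Assume $t_r(P)>0$, let $(X_1,\ldots,X_r)$ be a uniformly random $r$-frame,
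and put
\[
 u_j=H(X_j\mid X_1,\ldots,X_{j-1})-\log M.
\]
The law of the frame is invariant under permutations of its entries. Hence
\[
 \log q\geq u_1\geq\cdots\geq u_r,
 \qquad
 \log t_r(P)=r\log M+\sum_{j=1}^ru_j.
 \tag{3.3}
\]

Fix $j\leq r-2$. For each possible value $w$ of $(X_1,\ldots,X_{j-1})$, let
$\nu_w$ be the conditional law of $(X_j,X_{j+1},X_{j+2})$. Replacing three
entries of an $r$-frame by another frame of their plane gives an $r$-frame.
So $\nu_w$ is constant on the frames of each plane, and
Lemma~\ref{lem:entropy} applies to it. Let $\mu_w$ and $\eta_w$ be the
corresponding quantities in that lemma. With $D_j=u_j-u_{j+2}$, the chain
rule gives
\[
 \mathbb E_wH(\mu_w)=\log M+u_j,
 \qquad
 \mathbb E_w\eta_w=2u_j-u_{j+1}-u_{j+2}\leq2D_j.
\]
The bound (2.9) is increasing and concave in $\eta$. Averaging it over $w$,
we obtain a constant $B=B(q)$ such that
\[
 u_j\leq B\bigl(D_j/\delta+D_j^{3/4}\bigr).
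 \tag{3.4}
\]

If no $u_j$ is positive, then (3.2) follows from (3.3). Otherwise let $J$ be
the last index with $u_J>0$, and let $j\leq J-2$. By (3.4), either
$u_j\leq2BD_j/\delta$ or $u_j\leq2BD_j^{3/4}$. The second inequality can be
rewritten as $u_j\leq(2B)^{4/3}D_ju_j^{-1/3}$. In both cases,
\[
 u_j\leq\int_{u_{j+2}}^{u_j}
 \Bigl(\frac{2B}{\delta}+(2B)^{4/3}s^{-1/3}\Bigr)\,ds.
\]
The intervals $(u_{j+2},u_j]$ lie in $(0,\log q]$ and cover each point at
most twice. Therefore
\[
 \sum_{j=1}^ru_j
 \leq2\log q+2\int_0^{\log q}
 \Bigl(\frac{2B}{\delta}+(2B)^{4/3}s^{-1/3}\Bigr)\,ds
 =O_q(1/\delta).
\]
This proves (3.2).

Since $M\geq n/q$, the error term in (2.1) is $o(M^r)$ for fixed $q$ and
$r$. Thus (2.1), (3.1) and (3.2) give (1.4) for $n\geq n_0(q,r)$.

By Theorem~\ref{thm:main}, the upper limit in (1.5) is $1/b_{q,r}$. By
(3.1), the lower limit is at least $q^{-r}/b_{q,r}$. For the other
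direction, take $\delta=1/(2\sqrt r)$ and
$n=\lfloor(1-\delta)q^{d+1}/(q-1)\rfloor$, and let $d\to\infty$. Then (1.4)
gives
\[
 \liminf_{n\to\infty}\frac{b_{q,r}\,m_{q,r}(n)}{n^r}
 \leq\frac{2^{C_q/\delta}}{((1-\delta)q)^r}
 =q^{-r+O_q(\sqrt r)},
\]
which completes the proof of (1.5).
\end{proof}

\subsection*{Concluding remarks}

For fixed $q$, the ratio in (1.5) is $k^{1-o(1)}$, where $k=[r]$. So the
two constants implicit in Frankl's conjecture (1.2) can be forced to be
arbitrarily far apart. The ratio is finite for each of our pairs $(k,L)$,
however, and the method does not decide (1.2).

We have not determined the lower limit of $m(n,7,\{0,1,3\})/n^3$, and have
made no attempt to optimize $c_q$. By Proposition~\ref{prop:reduction},
finding this limit amounts to counting asymptotically the Fano subsystems in
the best partial Steiner triple system of each order. It would also be
interesting to know whether the factor $2^{C_q/\delta}$ in (1.4) can be
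replaced by a polynomial in $1/\delta$.

\end{document}
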